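\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal Regularity in Stoll's Theorem]{Optimal Regularity in Stoll's Characterization of $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stoll proved that a complex manifold with an unbounded smooth strictly parabolic exhaustion $\tau$ is isomorphic to $(\C^n,|z|^2)$. We show that this remains true when $\tau$ is only of class $C^2$. The regularity is optimal, since the statement fails for $C^{1,1}$.
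We also classify the exhaustions that are allowed to be singular at their center.
The main step is a local theorem: if a $C^2$ plurisubharmonic function has a Levi form of constant rank, then the kernel of this form is tangent to a $C^1$ foliation with complex leaves.
\end{abstract}

\keywords{Strictly parabolic exhaustion, Homogeneous complex Monge-Amp\`ere equation, Monge-Amp\`ere foliation, Flatness, Automatic regularity}

\subjclass[2020]{32W20, 32U10, 32Q28, 32M25, 53C12}

\maketitle

\section{Introduction}

The homogeneous complex Monge-Amp\`ere equation is the basic substitute for the Laplace equation in several complex variables. Its solutions are not smooth in general. On the other hand, most of its geometric applications rest on a foliation that is constructed by differentiating the solution three or more times. It is therefore natural to ask which rigidity theorems survive with less regularity.

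Let $M$ be a connected complex manifold of dimension $n$. An \textit{unbounded strictly parabolic exhaustion} of $M$ is a proper function $\tau:M\to[0,+\infty)$ such that
\begin{equation}\label{Eq:Par}
	\ddb\tau>0 \quad\text{on } M, \qquad (\ddb\log\tau)^n=0 \quad\text{on } \{\tau>0\}.
\end{equation}
The set $\{\tau=0\}$ is called the \textit{center}. The model is $|z|^2$ on $\C^n$.

Stoll \cite{Stoll} proved that the model is the only example of class $C^\infty$, and that smooth bounded exhaustions satisfying \eqref{Eq:Par} characterize balls in the same way. Other proofs were found by Burns \cite{Burns} and Wong \cite{Wong}; see \cite{PS} for a survey. Burns applied the Ahlfors lemma to the twist tensor of Bedford-Burns \cite{BB}, which measures how far the Monge-Amp\`ere foliation is from being holomorphic. In the unbounded case his argument works for $\tau\in C^5$. To our knowledge, this is the weakest regularity hypothesis in the literature.

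The conditions \eqref{Eq:Par} involve only two derivatives, whereas the twist tensor involves three and its Laplacian along the leaves involves five. This leaves the problem of finding the least regularity under which Stoll's characterization of $\C^n$ holds. Our first result solves it.

\begin{theorem}\label{Main1}
Let $\tau:M\to[0,+\infty)$ be a proper function of class $C^2$ on a connected complex manifold of dimension $n$. Then the following are equivalent:
\begin{itemize}
	\item[(i)] $\tau$ satisfies \eqref{Eq:Par};
	\item[(ii)] there is a biholomorphic map $F:M\to\C^n$ with $\tau=|F|^2$.
\end{itemize}
In particular, such a function $\tau$ is real-analytic and the metric $\ddb\tau$ is flat.
\end{theorem}

For $n\geqslant2$, one cannot replace $C^2$ by $C^{1,1}$, even if $\tau$ is smooth outside one point (see Remark \ref{Rmk:Sharp}). The next theorem describes everything that can happen when differentiability is given up at the center.

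\begin{theorem}\label{Main2}
Let $\tau:M\to[0,+\infty)$ be a proper continuous function with finitely many zeros on a connected complex manifold of dimension $n$. Assume that $\tau$ is of class $C^2$ and $\ddb\tau>0$ on $\{\tau>0\}$. Then the following are equivalent:
\begin{itemize}
	\item[(i)] $(\ddb\log\tau)^n=0$ on $\{\tau>0\}$;
	\item[(ii)] there are a biholomorphic map $F:M\to\C^n$ and numbers $w_1,\ldots,w_n>0$ such that $\rho:=\tau\circ F^{-1}$ satisfies
	\begin{equation}\label{Eq:Hom}
		\rho(e^{w_1t}z_1,\ldots,e^{w_nt}z_n)=e^{2\re t}\rho(z), \quad t\in\C,\ z\in\C^n.
	\end{equation}
\end{itemize}
\end{theorem}

The first difficulty is to find the foliation. Let $u$ be a psh (plurisubharmonic) function whose Levi form has constant rank, and let $\K$ be the kernel of this form. If $u\in C^3$, then Bedford-Kalka \cite{BK} showed by the Frobenius theorem that $\K$ is integrable. In dimension two, leaves for $C^2$ solutions were obtained by Kruzhilin (see the discussion in \cite{Duj}). When $u\in C^2$, the distribution $\K$ is merely continuous, and a continuous distribution may have no integral manifolds, or many through one point. We need more than the existence of leaves, since we have to differentiate across them.

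\begin{theorem}\label{Main3}
Let $u$ be a $C^2$ psh function on a complex manifold $N$ of dimension $n$, such that $\ddb u$ has constant rank $m$ with $1\leqslant m\leqslant n-1$. Then $\K$ is tangent to a foliation of class $C^1$ whose leaves are complex submanifolds, and $\ddb u$ is invariant under its holonomy.
\end{theorem}

With this at hand, Burns' holomorphicity criterion extends to $C^2$ potentials.

\begin{theorem}\label{Main4}
In the setting of Theorem \ref{Main3}, assume that for every $x\in N$ there is a holomorphic map $\gamma:\C^{n-m}\to N$ which is tangent to $\K$, satisfies $\gamma(0)=x$ and is an immersion at $0$. Then the foliation is holomorphic.
\end{theorem}

The proof of Theorem \ref{Main3} goes as follows. We solve a Bishop-type equation \cite{Bishop} for discs attached to the graph of $\partial u$. Plurisubharmonicity bounds $u$ from above along such a disc, and the degeneracy of the Levi form bounds it from below. The two bounds coincide, so the disc lies in a leaf. The discs depend on their parameters in a $C^1$ way, which gives one derivative more than $\K$ has.

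Several ideas here are borrowed. The description of solutions by discs in the cotangent bundle comes from the work of Lempert \cite{Lempert}, Semmes \cite{Semmes} and Donaldson \cite{Don} on smooth data. A similar gain of one derivative for Levi-flat hypersurfaces is due to Barrett-Forn{\ae}ss \cite{BF}. In Theorem \ref{Main4} we regard the transverse complex structures along a leaf as a holomorphic map into a bounded matrix domain. This is an integrated form of Burns' argument, and such maps also appear in the work of Lempert-Sz\H{o}ke \cite{LS}.

In section \ref{Sec:Pre} we prove three lemmas. Section \ref{Sec:Fol} constructs the foliation, and section \ref{Sec:Hol} shows when it is holomorphic. Theorems \ref{Main1} and \ref{Main2} are proved in section \ref{Sec:Stoll}.

\section{Preliminaries}\label{Sec:Pre}

We write $\D$ for the unit disc, $\T$ for the unit circle and $\B^k_r$ for the ball of radius $r$ centered at $0\in\C^k$. For $p,z\in\C^k$ we set $p\cdot z:=\sum_jp_jz_j$. Subscripts on a real function denote complex partial derivatives.

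We identify real tangent vectors with their $(1,0)$-parts. For a $C^2$ psh function $u$, the form $\sigma:=\ddb u$ is then given by
$$ \sigma(\xi,\eta)=i\sum\nolimits_{j,k}u_{j\bar k}\big(\xi^j\overline{\eta^k}-\eta^j\overline{\xi^k}\big). $$
Its kernel $\K$ consists of the vectors $\xi$ with $\sum_ku_{j\bar k}\overline{\xi^k}=0$ for all $j$. Since the Levi form is semi-positive, a holomorphic curve is tangent to $\K$ if and only if $u$ is harmonic along it.

\begin{lemma}\label{Lemma:Min}
Let $\Omega\subset\C^k$ be a bounded open set and let $v\in C(\overline\Omega)\cap C^2(\Omega)$ be real-valued. If the Levi form of $v$ is nowhere positive definite, then $\min_{\overline\Omega}v=\min_{\partial\Omega}v$.
\end{lemma}

\begin{proof}
Let $\delta>0$. At an interior minimum of $v-\delta|x|^2$ we would have $(v_{j\bar k})\geqslant\delta I$. So the minimum is attained on $\partial\Omega$, and we let $\delta\to0$.
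\end{proof}

The following conservation law uses only two derivatives of $u$.

\begin{lemma}\label{Lemma:Inv}
Let $u$ be a $C^2$ psh function on an open set $U\subset\C^n$ and let $S\subset\R^d$ be open. Let $\Gamma:\D\times S\to U$ be a $C^1$ map such that each $\Gamma(\cdot,s)$ is holomorphic and tangent to $\K$. Then, for all indices $\alpha,\beta$, the function $\sigma(\partial_{s_\alpha}\Gamma,\partial_{s_\beta}\Gamma)$ is independent of $\lambda\in\D$.
\end{lemma}

\begin{proof}
The functions $p_j:=u_j\circ\Gamma$ are of class $C^1$, and
$$ \partial_{\bar\lambda}p_j=\sum\nolimits_ku_{j\bar k}\overline{\partial_\lambda\Gamma^k}=0. $$
The $s$-derivatives of $\Gamma$ and $p$ are locally uniform limits of difference quotients, hence they are holomorphic in $\lambda$. Put $\xi:=\partial_{s_\alpha}\Gamma$ and $\eta:=\partial_{s_\beta}\Gamma$. By the chain rule and the symmetry of $(u_{jk})$,
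$$ \partial_{s_\beta}p\cdot\xi-\partial_{s_\alpha}p\cdot\eta=\sum\nolimits_{j,k}u_{j\bar k}\big(\xi^j\overline{\eta^k}-\eta^j\overline{\xi^k}\big)=-i\sigma(\xi,\eta). $$
The left side is holomorphic in $\lambda$ and the right side is purely imaginary. Hence both are constant in $\lambda$.
\end{proof}

Let $L^2:=L^2(\T,\C^m)$, with the normalized arc length. Let $\Pi$ be the orthogonal projection onto the functions having only \textit{strictly positive} frequencies.

\begin{lemma}\label{Lemma:Bishop}
Let $S$ be a compact smooth manifold and let $g:\T\times S\times\C^m\to\C^m$ be a $C^1$ map with compact support. Assume that the derivatives of $g(\lambda,e,z)$ with respect to $\lambda\in\T$ and to $z$ have norm at most $\varepsilon\leqslant\frac12$. Then, for $(e,a)\in S\times\C^m$, the equation
\begin{equation}\label{Eq:Bishop}
	Z=a-\Pi\big[g(\cdot,e,Z(\cdot))\big]
\end{equation}
has a unique solution $Z\in L^2$. It extends to a map $Z(\lambda;e,a)$, continuous in $\lambda\in\overline\D$ and holomorphic in $\lambda\in\D$, with the following properties:
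\begin{itemize}
	\item[(1)] $Z(0;e,a)=a$ and $|Z-a|\leqslant3\varepsilon$;
	\item[(2)] $Z$ is of class $C^1$ on $\D\times S\times\C^m$;
	\item[(3)] the real differential $D_aZ$ satisfies $\|D_aZ-I\|\leqslant3\varepsilon$ for $|\lambda|\leqslant\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
The right side of \eqref{Eq:Bishop} is a contraction of $L^2$ with constant $\varepsilon$. So there is a unique solution, and it is a locally Lipschitz function of $(e,a)$ with values in $L^2$.

Consider the set of $Z\in W^{1,2}(\T,\C^m)$ with $\|Z'\|_{L^2}\leqslant2\varepsilon$. It is closed in $L^2$. It is preserved by the contraction, because $\Pi$ commutes with differentiation and $\varepsilon+2\varepsilon^2\leqslant2\varepsilon$. Hence it contains the solution, and
$$ \sum\nolimits_{k\geqslant1}|\widehat Z(k)|\leqslant\tfrac{\pi}{\sqrt6}\|Z'\|_{L^2}\leqslant3\varepsilon. $$
This gives the extension and (1). The bound in $W^{1,2}$ and the continuity in $L^2$ also show that $Z$ depends continuously on $(e,a)$ in the supremum norm.

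Consequently, the real-linear operator $\mathcal A:Y\mapsto\Pi[D_zg(\cdot,e,Z)Y]$ on $L^2$ depends continuously on $(e,a)$ in the operator norm, and $\|\mathcal A\|\leqslant\varepsilon$. We change the parameters by $(\Delta e,\Delta a)$, using local coordinates on $S$. Since the first derivatives of $g$ are uniformly continuous and $\sup|\Delta Z|\to0$, we get
$$ (I+\mathcal A)\Delta Z=\Delta a-\Pi\big[D_eg(\cdot,e,Z)\Delta e\big]+R, \qquad \|R\|_{L^2}=o\big(\|\Delta Z\|_{L^2}+|\Delta e|\big). $$
Here $\|\Delta Z\|_{L^2}=O(|\Delta e|+|\Delta a|)$. Thus $(e,a)\mapsto Z\in L^2$ is of class $C^1$, and (2) follows from Cauchy's formula.

Finally, $D_aZ$ is the restriction of $(I+\mathcal A)^{-1}$ to the constants, and we have $\|(I+\mathcal A)^{-1}-I\|\leqslant2\varepsilon$. Evaluation at a point $|\lambda|\leqslant\frac12$ has norm at most $2/\sqrt3$ on the Hardy space. This proves (3).
\end{proof}

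\section{The Foliation of a $C^2$ Potential}\label{Sec:Fol}

In this section we prove the following precise form of Theorem \ref{Main3}. We put $q:=n-m$.

\begin{theorem}\label{Thm:Chart}
Let $u$ be a $C^2$ psh function on $N$ whose Levi form has constant rank $m$, where $1\leqslant m\leqslant n-1$. Every point of $N$ is the origin of holomorphic coordinates $(\zeta,z)\in\C^q\times\C^m$ in which there is a $C^1$ diffeomorphism
$$ \Psi(\zeta,a)=(\zeta,f(\zeta,a)) $$
from $\B^q_{1/2}\times\B^m_1$ onto a neighborhood of the origin, such that:
\begin{itemize}
	\item[(1)] $f(0,a)=a$, and $f$ is holomorphic in $\zeta$;
	\item[(2)] the graph of each $f(\cdot,a)$ has $\K$ as its tangent space at every point;
	\item[(3)] $\Psi^*\sigma$ is a $2$-form in the differentials of $a$ whose coefficients depend only on $a$.
\end{itemize}
\end{theorem}

\begin{proof}
The proof has three steps.

\textit{Step 1: normalization.}

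We choose coordinates $x=(\zeta,z)$ in which the Levi form at the origin is that of $|z|^2$. After subtracting the real part of a holomorphic polynomial, $u-|z|^2$ vanishes at $0$ together with its derivatives of order at most two. Replacing $u(x)$ by $r^{-2}u(rx)$ with $r$ small, we make the $C^2$ norm of $u-|z|^2$ on $\{|\zeta|\leqslant2,|z|\leqslant3\}$ as small as we wish. These operations do not affect the assertions.

Fix a smooth function $\chi(z)$ with compact support in $\B^m_3$ which equals $1$ near $\overline{\B^m_2}$. Let $S$ be the unit sphere of $\C^q$. We set
$$ \tilde u:=|z|^2+\chi(z)(u-|z|^2), \qquad g(\lambda,e,z):=\frac{\partial\tilde u}{\partial\bar z}(\lambda e,z)-z, $$
where $\lambda\in\T$ and $e\in S$. We may assume that $\tilde u$ is convex in $z$, that $\tilde u-|z|^2$ is $O(\varepsilon)$ in $C^2$, and that Lemma \ref{Lemma:Bishop} applies to $g$. Here $\varepsilon>0$ is small, and the constants in $O(\varepsilon)$ depend only on $n$. Let $Z(\lambda;e,a)$ be the solution of \eqref{Eq:Bishop} for $|a|<1$. Then $|Z|<2$.\\

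\textit{Step 2: the discs $\lambda\mapsto(\lambda e,Z(\lambda;e,a))$ are tangent to $\K$.}

We fix $e$ and $a$ and omit them from $Z$. On $\T$ we define
$$ P(\lambda):=\frac{\partial u}{\partial z}(\lambda e,Z(\lambda)). $$
By \eqref{Eq:Bishop}, the function $\overline P=Z+g(\cdot,e,Z)=a+(I-\Pi)[g(\cdot,e,Z)]$ has no positive frequencies. So $P$ extends continuously to $\overline\D$ and holomorphically to $\D$. Let $h$ be the harmonic extension of $u(\lambda e,Z(\lambda))$ from $\T$ to $\overline\D$. By the maximum principle,
$$ Z=a+O(\varepsilon),\quad P=\bar a+O(\varepsilon),\quad h=|a|^2+O(\varepsilon) \quad\text{on }\overline\D. $$
Consider the function
$$ \ell(\lambda,z):=h(\lambda)+2\re\big(P(\lambda)\cdot(z-Z(\lambda))\big). $$
It is pluriharmonic on $\Omega:=\D\times\B^m_2$ and continuous on $\overline\Omega$.

We claim that $\ell(\lambda,z)\leqslant u(\lambda e,z)$ on $\partial\Omega$. If $|\lambda|=1$, then $\ell(\lambda,\cdot)$ is a tangent affine function of the convex function $\tilde u(\lambda e,\cdot)$, and the claim follows. If $|z|=2$, then $|z-a|\geqslant1$, and for small $\varepsilon$ we have
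$$ \ell(\lambda,z)=|z|^2-|z-a|^2+O(\varepsilon)\leqslant u(\lambda e,z)-1+O(\varepsilon)\leqslant u(\lambda e,z). $$

The Levi form of $u(\lambda e,z)-\ell(\lambda,z)$ has rank at most $m$, while $\dim\Omega=m+1$. By Lemma \ref{Lemma:Min}, the inequality $\ell(\lambda,z)\leqslant u(\lambda e,z)$ holds on all of $\Omega$. Taking $z=Z(\lambda)$, we obtain
$$ h(\lambda)\leqslant u(\lambda e,Z(\lambda)). $$
The right side is subharmonic and has the same boundary values as $h$, so the opposite inequality also holds. Therefore $u$ is harmonic along the disc, and the disc is tangent to $\K$.\\

\textit{Step 3: the discs fit together into leaves.}

Let $\Gamma(\lambda,e,a):=(\lambda e,Z(\lambda;e,a))$. Since $\Gamma(0,e,a)=(0,a)$, every derivative $\partial_e\Gamma$ in a direction tangent to $S$ vanishes at $\lambda=0$. By Lemma \ref{Lemma:Inv},
$$ \sigma(\partial_e\Gamma,\partial_a\Gamma)=0 \quad\text{for all }\lambda\in\D, $$
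where $\partial_a$ is any real derivative in $a$. For $|\lambda|<\frac12$, the vectors $\partial_a\Gamma$ span $\{0\}\times\C^m$ by Lemma \ref{Lemma:Bishop}(3). The Levi form is positive definite on this subspace, which is therefore a complement of $\K$. So $\partial_e\Gamma$ is $\sigma$-orthogonal to every vector, that is, $\partial_e\Gamma\in\K$.

Uniqueness in \eqref{Eq:Bishop} gives $Z(\lambda;\omega e,a)=Z(\omega\lambda;e,a)$ for $\omega\in\T$. Hence
$$ f(\lambda e,a):=Z(\lambda;e,a) $$
is a well-defined map on $\B^q_1\times\B^m_1$, and $f(0,a)=a$. It is of class $C^1$ where $\zeta\neq0$, because $(\lambda,e)\mapsto\lambda e$ is a submersion for $\lambda\neq0$.

For $0<|\zeta|<\frac12$, the tangent space of the graph of $f(\cdot,a)$ is spanned by the derivatives of $\Gamma$ in $\lambda$ and $e$. It is thus contained in $\K$, and it equals $\K$ for dimension reasons. As $\K$ is a complex subspace, $f$ is holomorphic in $\zeta$ there. The Schwarz lemma gives $|f(\zeta,a)-a|\leqslant3\varepsilon|\zeta|$, so $f$ is holomorphic at $\zeta=0$ too. Poisson's formula on the sphere $|\zeta|=\frac13$ now shows that $f$ is of class $C^1$ near $\zeta=0$. By continuity, (2) also holds at $\zeta=0$.

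Since $\|D_af-I\|\leqslant3\varepsilon<1$ and $\B^m_1$ is convex, $\Psi$ is an injective local diffeomorphism. Finally, (2) shows that $\Psi^*\sigma$ contains only differentials of $a$. Its coefficients are independent of $\zeta$ by Lemma \ref{Lemma:Inv}. This proves (3).
\end{proof}

In each such chart, $a$ is a $C^1$ submersion whose differential has kernel $\K$. So any $C^1$ map tangent to $\K$ stays locally in one plaque $\{a=\mathrm{const}\}$. In particular, on the overlap of two charts, the new coordinate $a'$ is locally a $C^1$ function of $a$ alone. The charts therefore define a $C^1$ foliation, and (3) is the invariance of $\sigma$ under holonomy. This proves Theorem \ref{Main3}.

\section{A Criterion for Holomorphicity}\label{Sec:Hol}

In this section we prove Theorem \ref{Main4} in the following form.

\begin{theorem}\label{Thm:Hol}
Under the hypotheses of Theorem \ref{Main4}, every chart $\Psi$ given by Theorem \ref{Thm:Chart} is biholomorphic.
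\end{theorem}

\begin{proof}
Let $\Nn\subset T^*N\otimes\C$ be the bundle of complex covectors vanishing on $\K$. It has rank $2m$ and splits as $\Nn^{1,0}\oplus\Nn^{0,1}$. In a chart $\Psi$ it has the frame $da_k,d\bar a_k$. The transition matrices between these frames are locally constant along the plaques, so $\Nn$ is a flat bundle along each leaf.

We define a Hermitian form $Q$ on $\Nn$ by
$$ m\,i\theta\wedge\bar\theta\wedge\sigma^{m-1}=Q(\theta)\,\sigma^m. $$
By Theorem \ref{Thm:Chart}(3), $Q$ is parallel along the leaves. At a given point we can write $\sigma=i\sum_j\theta_j\wedge\bar\theta_j$ for a basis $(\theta_j)$ of $\Nn^{1,0}$, and then
\begin{equation}\label{Eq:Q}
	Q\Big(\sum\nolimits_j(b_j\theta_j+c_j\bar\theta_j)\Big)=|b|^2-|c|^2.
\end{equation}

Fix $x\in N$ and let $\gamma:\C^q\to N$ be as in the hypothesis. Since $\C^q$ is simply connected, parallel transport identifies every fiber of $\gamma^*\Nn$ with $\Nn_x$. In this way $\Nn^{1,0}_{\gamma(t)}$ becomes an $m$-dimensional subspace $W(t)\subset\Nn_x$, on which $Q$ is positive definite. By \eqref{Eq:Q} at the point $x$, it is the graph $\{c=\mu(t)b\}$ of a matrix with
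$$ \|\mu(t)\|<1, \qquad \mu(0)=0. $$

We claim that $\mu$ is holomorphic. In any chart $\Psi$, the bundle $\Nn^{1,0}$ is spanned by the forms $dz_j-\sum_l(\partial f_j/\partial\zeta_l)\,d\zeta_l$. In the flat frame, these forms are
\begin{equation}\label{Eq:Frame}
	\sum\nolimits_k\Big(\frac{\partial f_j}{\partial a_k}\,da_k+\frac{\partial f_j}{\partial\bar a_k}\,d\bar a_k\Big), \quad j=1,\ldots,m.
\end{equation}
Their coefficients are holomorphic in $\zeta$, being locally uniform limits of difference quotients of $f$. Moreover, $\zeta\circ\gamma$ is holomorphic and $a\circ\gamma$ is locally constant. So $W(t)$ locally has a holomorphic basis, which proves the claim.

By Liouville's theorem, $\mu\equiv0$. Since $\gamma$ is an immersion at $0$, the subbundle $\Nn^{1,0}$ is parallel along the plaque through $x$ in a neighborhood of $x$. As $x$ is arbitrary, in any chart the span of the forms \eqref{Eq:Frame} is independent of $\zeta$. At $\zeta=0$ we have $f=a$, and this span is that of $da_1,\ldots,da_m$. Hence $\partial f/\partial\bar a\equiv0$. The $C^1$ diffeomorphism $\Psi$ therefore satisfies the Cauchy-Riemann equations in all its variables.
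\end{proof}

\section{Characterizations of $\C^n$}\label{Sec:Stoll}

If $\tau$ is a $C^2$ function with $\ddb\tau>0$, its \textit{complex gradient} is the continuous $(1,0)$-vector field $V$ defined by
\begin{equation}\label{Eq:Grad}
	\sum\nolimits_j\tau_{j\bar k}V^j=\tau_{\bar k}.
\end{equation}
We first show that, away from the center, $V$ generates a holomorphic action of $\C$.

\begin{proposition}\label{Prop:Flow}
Let $N$ be a complex manifold of dimension $n$ and let $u:N\to\R$ be a proper $C^2$ function. Assume that $\tau:=e^u$ satisfies $\ddb\tau>0$ and that $(\ddb u)^n=0$. Then $V$ is a complete holomorphic vector field with $\partial u(V)=1$, and its flow satisfies
\begin{equation}\label{Eq:Flow}
	\tau\circ\Phi_t=e^{2\re t}\,\tau, \quad t\in\C.
\end{equation}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{Eq:Levi}
	\tau^{-1}\tau_{j\bar k}=u_{j\bar k}+u_ju_{\bar k}.
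\end{equation}
So the Levi form of $u$ is positive definite on $\ker\partial u$. It is degenerate by assumption, and by \eqref{Eq:Levi} we have $\partial u(\xi)\neq0$ for every non-zero vector $\xi$ in its kernel. It follows that $u$ is psh, that $\ddb u$ has rank $n-1$, and that $\K$ contains a unique vector $\xi$ with $\partial u(\xi)=1$. By \eqref{Eq:Levi}, this vector solves \eqref{Eq:Grad}, so it is $V$.

If $n\geqslant2$, we use the charts $\Psi$ of Theorem \ref{Thm:Chart}. If $n=1$, we use ordinary holomorphic charts and there is no variable $a$. The function $v:=u\circ\Psi$ is harmonic in $\zeta$. Thus $\partial_\zeta v$ is continuous, nowhere zero and holomorphic in $\zeta$, and in the chart
\begin{equation}\label{Eq:V}
	V=\frac{1}{\partial_\zeta v}\,\frac{\partial}{\partial\zeta}.
\end{equation}

Consider the equation $\gamma'(t)=V(\gamma(t))$ for holomorphic maps $\gamma$. A solution stays locally in one plaque, where \eqref{Eq:V} is a holomorphic differential equation in one variable. Hence solutions are unique, and they exist on discs of a fixed radius when the initial point ranges over a compact set. Along a solution,
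$$ u(\gamma(t))=u(\gamma(0))+2\re t. $$
Since $u$ is proper, a solution can be continued along every path in $\C$. By the monodromy theorem it is defined on all of $\C$.

For $n\geqslant2$, these entire curves satisfy the hypothesis of Theorem \ref{Thm:Hol}. So in all cases $(\zeta,a)$ are holomorphic coordinates, and $v$ is of class $C^2$. The condition $\partial/\partial\zeta\in\K$ now reads $\bar\partial(\partial_\zeta v)=0$. By \eqref{Eq:V}, $V$ is holomorphic. We have already seen that it is complete and that \eqref{Eq:Flow} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
(ii) $\Rightarrow$ (i): Let $E:=\sum_jw_jz_j\partial/\partial z_j$. Differentiating \eqref{Eq:Hom} at $t=0$ gives $E(\log\rho)=1$ where $\rho>0$. Applying $\bar\partial$, we see that $E$ lies in the kernel of $\ddb\log\rho$. The only zero of $\rho$ is the origin, since \eqref{Eq:Hom} forces $\rho(0)=0$ and the zero set is finite. This proves (i).

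(i) $\Rightarrow$ (ii): Let $O:=\{\tau=0\}$. The function $\log\tau:M\setminus O\to\R$ is proper, so Proposition \ref{Prop:Flow} gives a holomorphic flow $\Phi_t$ on $M\setminus O$. By \eqref{Eq:Flow}, $\tau$ takes arbitrarily small values, hence $O\neq\emptyset$. The rest is a standard linearization argument, which we give in two steps.\\

\textit{Step 1: the center is a single attracting fixed point.}

We choose disjoint coordinate balls around the points of $O$. By properness, for small $c>0$ the set $U:=\{\tau<c\}$ lies in their union, and it shrinks to $O$ as $c\to0$. We extend $\Phi_t$ by the identity on $O$. A path $s\mapsto\Phi_{st}(x)$, $0\leqslant s\leqslant1$, which remains in $U$ cannot pass from one ball to another. Together with \eqref{Eq:Flow}, this shows that the extension is continuous on $\C\times M$. By Riemann's extension theorem it is holomorphic, and so is its generator $V$.

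For the same reason, every orbit $\Phi_{-t}(x)$ converges to a point of $O$ as $t\to+\infty$, and the basin of each point of $O$ is open. Since $M$ is connected, $O$ consists of one point $p$.\\

\textit{Step 2: the flow is linear.}

Let $z$ be the coordinate on the ball around $p$, with $z(p)=0$, and write $D\Phi_t(p)=e^{tA}$. For $s\in\R$, the maps $\Phi_{is}$ preserve $U$. By Cauchy's estimates, the matrices $e^{isA}$ are bounded, so $A$ is diagonalizable with real eigenvalues $w_j$. Since $z\circ\Phi_{-t}\to0$ uniformly on $U$ as $t\to+\infty$, all the $w_j$ are positive.

We use Cartan's averaging method. The holomorphic maps
$$ F_T:=\frac1T\int_0^Te^{-isA}\,(z\circ\Phi_{is})\,ds $$
are uniformly bounded on $U$. They satisfy $F_T(p)=0$, $DF_T(p)=I$ and
$$ F_T\circ\Phi_{is}-e^{isA}F_T=O(|s|/T). $$
By Montel's theorem, $F_T$ converges along a sequence $T\to+\infty$ to a map $F$ with $F\circ\Phi_{is}=e^{isA}F$. Differentiating in $s$ gives $dF(V)=AF$. Hence $F\circ\Phi_{-t}=e^{-tA}F$ on $U$ for $t\geqslant0$, and the formula
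$$ F(x):=e^{tA}F(\Phi_{-t}(x)), \quad t\gg1, $$
extends $F$ holomorphically to $M$. The extension satisfies $F\circ\Phi_t=e^{tA}F$ for all $t\in\C$.

The map $F$ is biholomorphic near $p$, and every compact subset of $M$ is carried into a given neighborhood of $p$ by some $\Phi_{-t}$. So $F$ is injective and locally biholomorphic. Its image contains a neighborhood of $0$ and is invariant under $e^{tA}$, so it is $\C^n$. After diagonalizing $A$, the identity \eqref{Eq:Flow} becomes \eqref{Eq:Hom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Only (i) $\Rightarrow$ (ii) needs a proof. The complex gradient $V$ is now defined and continuous on all of $M$. It vanishes on $O:=\{\tau=0\}$, which consists of minimum points of $\tau$. By Proposition \ref{Prop:Flow}, it is holomorphic and nowhere zero on $M\setminus O$.

Recall Rad\'o's theorem: a continuous function which is holomorphic outside its zero set is holomorphic. Applied to the local components of $V$, it shows that $V$ is holomorphic on $M$. So $O$ is a compact analytic set. It has dimension zero, because $\tau$ is strictly psh and constant on $O$. Hence $O$ is finite, and Theorem \ref{Main2} applies.

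The function $\rho=\tau\circ F^{-1}$ is of class $C^2$ on $\C^n$ and $\rho_{j\bar j}(0)>0$. Applying $\partial^2/\partial z_j\partial\bar z_j$ to \eqref{Eq:Hom} at $z=0$, we get $w_j=1$ for every $j$. Therefore
$$ \rho(z)=\lim_{r\to0^+}r^{-2}\rho(rz) $$
is a real quadratic form. It is invariant under $z\mapsto e^{i\theta}z$, so it is Hermitian, and it is positive definite. A linear change of coordinates turns it into $|z|^2$.
\end{proof}

\begin{remark}\label{Rmk:Sharp}
The hypothesis $\tau\in C^2$ in Theorem \ref{Main1} is optimal for $n\geqslant2$. Let
$$ \tau(z):=|z|^2+\delta\,\frac{|z_1|^4}{|z|^2}, \qquad \tau(0):=0. $$
This function is real-analytic outside $0$. Its second derivatives are homogeneous of degree zero, hence bounded, and $\tau\in C^{1,1}(\C^n)$. For small $\delta>0$ we have $\ddb\tau\geqslant\frac12\ddb|z|^2$ on $\C^n$ in the sense of currents. Since \eqref{Eq:Hom} holds with $w_j=1$, we also have $(\ddb\log\tau)^n=0$ outside $0$. However, $\tau$ is homogeneous of degree two without being a quadratic form. So it is not $C^2$ at $0$, and it is not of the form $|F|^2$ with $F$ holomorphic.
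\end{remark}

\begin{remark}
The unboundedness of $\tau$ is what allows us to use Liouville's theorem, and we make no claim about Stoll's characterization of balls by bounded exhaustions. The continuity of the second derivatives is used in Step 1 of the proof of Theorem \ref{Thm:Chart}. We do not know whether Theorem \ref{Main2} still holds when $\tau$ is only locally $C^{1,1}$ outside the center, with a locally uniformly positive Levi form.
\end{remark}

\end{document}
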